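\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Main Question}

\newcommand{\s}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eq}{\mathrm{EQ}}

\begin{document}
\title{Constant Price of Anarchy with Interdependent Values\\ via Random Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one round of public disclosure gives simultaneous first-price auctions a constant price of anarchy (PoA) under \emph{interdependent values}, even when signals are correlated. In our auction a random set of bidders post appraisals, and the others then bid on each item separately. The seller knows neither the prior nor the valuation functions. Every Bayes--Nash equilibrium is within a factor $37$ of the optimal welfare for XOS bidders with correlated signals, and within a factor $8+\varepsilon$ for subadditive bidders with independent signals. We assume that values are subadditive over signals and that a bidder's expected values determine her signal. If either assumption is dropped, no mechanism guarantees a PoA of $o(n)$ for $n$ bidders. We need no single-crossing, separability or no-overbidding, and no bound on heterogeneity, on information asymmetry or on the number of items.

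We then determine the exact cost of interdependence for unrestricted mechanisms. With independent signals and arbitrary valuations over bundles, there is a Bayesian incentive compatible $4$-approximation, and a mechanism with PoA $4+\varepsilon$. No equilibrium of any mechanism beats $4$ in the worst case, even when values are linear in the signals.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the sale of heterogeneous items when the information that determines a bidder's value is partly held by her rivals. The standard simple format for many items is the \emph{simultaneous item auction}~\cite{CKS}, in which every item is sold by its own sealed-bid auction. Its performance is measured by the \emph{Bayesian price of anarchy} (B-PoA), the worst ratio between optimal and equilibrium welfare. With independent private values, simultaneous first-price auctions have B-PoA at most $e/(e-1)$ for XOS bidders~\cite{ST} and at most $2$ for subadditive bidders~\cite{FFGL}.

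These guarantees depend on independence. With correlated values the B-PoA can be polynomial in the number of bidders~\cite{BR,FFGL}, and Roughgarden, Syrgkanis and Tardos~\cite{RST} ask for natural forms of correlation under which it stays bounded. The classical model of correlation in auctions is the \emph{interdependent values} (IDV) model of Milgrom and Weber~\cite{MW}. Each bidder observes a private signal, the signals may be correlated, and every value may depend on every signal. The following is our running example.

\begin{example}[Linear values]\label{ex:linear}
Bidder $i$ observes a signal $s_{i\ell}\ge0$ about each item $\ell$, and values the item at $\beta_{i0\ell}+\sum_j\beta_{ij\ell}s_{j\ell}$. The coefficients are arbitrary nonnegative numbers with $\beta_{ii\ell}>0$. Her value for a bundle is that of its best item. Special cases include resale, common values, and drainage tracts about which only one firm is informed.
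\end{example}

Eden, Feldman, Talgam-Cohen and Zviran~\cite{EFTZ} began the study of the PoA under IDV. For unit-demand bidders they prove a bound of $O(d\max\{\gamma,c\}^2)$. Here $\gamma$ measures how unevenly a signal affects different bidders, $c$ measures the failure of single-crossing, and $d$ measures information asymmetry. The bound requires independent signals, no-overbidding, and at least as many bidders as items. All three parameters are unbounded in Example~\ref{ex:linear}, which also contains the valuations behind their main lower bounds. They leave open whether a simple mechanism can handle one bidder holding all the information. We address the general form of this question.

\begin{question*}
Is there a simple auction with constant B-PoA under IDV, no matter who holds the information? How much welfare must interdependence cost in any mechanism?
\end{question*}

\subsection{Challenges}

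There are two obstacles. The first is that information has to move between bidders. A bidder whose signal mainly helps a rival has no reason to reveal it. For this reason, auctions that sell a single item to the highest-valued bidder have PoA $\Omega(n)$, even under single-crossing~\cite{EFTZ}.

The second obstacle is coordination. The usual PoA proof lets a bidder resample her rivals' types and bid on her optimal bundle in the resampled market. This works because her target is then independent of the prices. With correlated signals, many bidders may target the same items exactly when those items are expensive.

Some assumptions are unavoidable. We assume that values are \emph{subadditive over signals} (Definition~\ref{def:sub}), and that signals are \emph{identifiable}, meaning that a bidder's expected values determine her signal (Definition~\ref{def:id}). Example~\ref{ex:linear} always satisfies the first assumption. It satisfies the second for independent signals and, on finite signal spaces, for almost every correlated prior. Neither assumption can be dropped, whatever the mechanism (see Appendix~\ref{app:intro}).

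\begin{proposition}\label{prop:comp}
For every $n\ge2$ and $\eta\in(0,1)$ there is a single-item setting with independent, identifiable signals in which every equilibrium of every mechanism loses a factor of at least $n\frac{1-\eta}{1+\eta}$.
\end{proposition}

\begin{proposition}\label{prop:pool}
For every even $n$ there is a single-item setting with values linear in the signals in which every mechanism with finitely many strategies has B-PoA at least $n/2$.
\end{proposition}

\subsection{Our Results}

\paragraph{Simple Auctions.}
We add one round to simultaneous first-price auctions. A random set of \emph{informants} post public appraisals and leave the market, and the remaining bidders then bid. A small chance of having to buy at a random price keeps the appraisals honest. We call this the \emph{disclosure auction} (Figure~\ref{fig:auction}).

Our main result is that its B-PoA is below $37$ for XOS bidders with correlated signals (Theorem~\ref{thm:main}). For subadditive bidders with independent signals it is at most $8+\varepsilon$ (Theorem~\ref{thm:indep}). This answers the question left open in~\cite{EFTZ}, and it removes the dependence on $\gamma$, $c$ and $d$ and the restriction on the number of items. Their lower bounds do not apply because of the extra round.

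The key point is that a random disclosure overcomes both obstacles. It tells a bidder about her own value, and it also gives her a sample of the \emph{realized} market, which can replace the fresh sample from the prior. The second effect is useful even with private values. If each valuation becomes public with probability $q$, ordinary simultaneous first-price auctions have B-PoA $O(1/q)$ for XOS bidders under \emph{every} correlated prior (Corollary~\ref{cor:leak}). Thus the question of~\cite{RST} has a positive answer that restricts secrecy and leaves the correlation arbitrary.

\paragraph{General Valuations.}
We next allow arbitrary complementarities among items, and let the mechanism depend on the setting. For independent signals we construct a Bayesian incentive compatible $4$-approximation, and convert it into a mechanism with B-PoA $4+\varepsilon$ (Theorem~\ref{thm:four}). Both extend to correlated signals if the seller may pay the bidders. We prove a matching lower bound for every equilibrium of every mechanism (Theorem~\ref{thm:lower}). To our knowledge, all earlier constant-factor mechanisms for general combinatorial auctions with IDV required values to be separable in the signals, or signals to take a bounded number of values.

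\paragraph{Limitations.}
Our guarantees concern Bayes--Nash equilibria and do not give ex-post truthfulness. We do not claim that $37$ or $8$ is tight. For subadditive bidders with correlated signals we prove only an $O(\log m)$ bound for the disclosure auction with $m$ items. Finally, subadditivity over signals is not among the hypotheses of~\cite{EFTZ}, so our theorems do not formally contain theirs.

\subsection{Related Work}

\paragraph{Interdependent Values.}
Exact efficiency is generically impossible with multi-dimensional signals~\cite{JM}. Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK} introduced submodularity over signals (SOS) and the random partition into informants and potential winners, which we use. They obtain an ex-post truthful $4$-approximation for \emph{separable} SOS valuations, a $(k+3)$-approximation for one-dimensional signals with $k$ values, and a lower bound of $2$. Their informants are indifferent among all reports, so these results concern a single equilibrium. For one item, Feldman~\cite{F26} shows that the optimal universally truthful factor under SOS is $3$. Feldman, Mauras, Mohan and Reiffenh\"auser~\cite{FMMR} give constant-competitive secretary algorithms for XOS bidders who are subadditive over signals. As in our analysis, the sampled bidders there supply both signals and a picture of the market. Their truthful mechanism is for matchings and requires separability.

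\paragraph{Simple Auctions.}
We use the randomized bid of Syrgkanis and Tardos~\cite{ST} and the price-sampling bid of Feldman, Fu, Gravin and Lucier~\cite{FFGL}. Bounding a value from below by zeroing out unknown signals follows~\cite{EFFGK,EFTZ}. Durvasula and Roughgarden~\cite{DR} use a related pessimistic bound to study the PoA of bilateral trade with IDV. Perry and Reny~\cite{PR} give a two-round auction with public first-round bids that has an efficient equilibrium under single-crossing.

\paragraph{Allocation from Samples.}
Lemma~\ref{lem:coord} runs the greedy algorithm of Dobzinski, Nisan and Schapira~\cite{DNS} on a random sample. It is a variant of arguments developed for online matching~\cite{KP,KNR} and for XOS prophet inequalities from samples~\cite{DKLRS,CD}. What is new here is its use as an equilibrium deviation.

\paragraph{Implementation.}
Our audit is the Becker--DeGroot--Marschak procedure~\cite{BDM}. Enforcing truthful reports by a rare lottery, and fining the first bidder to deviate, are ideas of Abreu and Matsushima~\cite{AM}. Lemma~\ref{lem:match} extends the type-matching construction of Hartline, Kleinberg and Malekian~\cite{HKM} and Bei and Huang~\cite{BH} from private values to IDV.

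\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The bidders are $N=[n]$ and the items are $M=[m]$. For $a\in\R^m$ and $T\subseteq M$, let $a(T)=\sum_{\ell\in T}a_\ell$. We write $x^+=\max\{x,0\}$, and a maximum over the empty set is $0$. Given set functions $f=(f_i)_{i\in X}$, we let $\opt(X,f)$ be the maximum of $\sum_{i\in X}f_i(T_i)$ over disjoint bundles $T_i$.

\subsection{Basic Problem Setting}

Bidder $i$ privately observes a signal $s_i$ from a set $S_i$ of nonnegative vectors. The profile $\s=(s_1,\dots,s_n)$ is drawn from a prior $F$, with marginals $F_i$. Her value for a bundle $T$ is $v_i(T;\s)\ge0$. It is nondecreasing in $T$, is zero for $T=\emptyset$, and has finite expectation.\footnote{All sets and functions are Borel, and all choices in our proofs are made lexicographically. We use the standard fact that a one-to-one Borel map between Borel subsets of Euclidean spaces has a Borel inverse on its image. Nothing essential is lost by reading the paper with finite signal spaces.} The prior and the functions $v_i$ are common knowledge among the bidders. We write $\opt(\s)$ for the optimal welfare at $\s$, and $\opt=\E[\opt(\s)]$.

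For $X\subseteq N$, let $\s^X$ be obtained from $\s$ by replacing every signal outside $X$ with the zero vector. Valuations are defined on these profiles as well.

\begin{definition}[Subadditivity over signals]\label{def:sub}
Valuations are \emph{subadditive over signals} if for all $i$, $T$, $\s$ and $X\subseteq N\setminus\{i\}$,
\[
v_i(T;\s^{X\cup\{i\}})\ \le\ v_i(T;\s)\ \le\ v_i(T;\s^{X\cup\{i\}})+v_i(T;\s^{N\setminus X}).
\]
\end{definition}

This holds for all valuations that are nondecreasing in the signals and either SOS~\cite{EFFGK} or subadditive over signals in the sense of~\cite{FMMR}. It is preserved under sums and maxima, so it holds in Example~\ref{ex:linear}. We use it only through the following lemma, which is essentially from~\cite{EFFGK}.

\begin{lemma}\label{lem:half}
Suppose that valuations are subadditive over signals, and fix $\s$. Let $R$ be a uniformly random subset of $N$, and let $\hat v_i(T)=v_i(T;\s^{R\cup\{i\}})$. Then $\E_R[\opt(N\setminus R,\hat v)]\ge\opt(\s)/4$.
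\end{lemma}

\begin{proof}
Let $(O_i)$ be optimal at $\s$. Bidder $i$ is outside $R$ with probability $1/2$. Given this, $R$ and its complement in $N\setminus\{i\}$ have the same distribution, so $\E[\hat v_i(O_i)\mid i\notin R]\ge v_i(O_i;\s)/2$. Now give $O_i$ to every $i\notin R$.
\end{proof}

\paragraph{Valuations over Items.}
A set function $f$ is \emph{subadditive} if $f(T\cup T')\le f(T)+f(T')$ for all $T,T'$. It is \emph{XOS} if every bundle $T$ has a \emph{supporting vector}: a vector $a\in\R^m_{\ge0}$ that vanishes outside $T$ and satisfies $a(T)=f(T)$ and $a(T')\le f(T')$ for all $T'$. Unit-demand and submodular functions are XOS, and XOS functions are subadditive. We call bidder $i$ XOS, or subadditive, if every function $v_i(\cdot\,;\s^X)$ is.

\paragraph{Appraisals.}
Fix a nonempty family $\T$ of \emph{test bundles}. The \emph{true appraisal} of bidder $i$ is the vector $\alpha_i(s_i)$ with coordinates $\alpha_{iT}(s_i)=\E[v_i(T;\s)\mid s_i]$ for $T\in\T$.

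\begin{definition}[Identifiability]\label{def:id}
Signals are \emph{identifiable} if each $\alpha_i$ is one-to-one on a set of $F_i$-probability one.
\end{definition}

In the model of~\cite{EFTZ}, it is enough to appraise single items (see Appendix~\ref{app:prelim}).

\begin{proposition}\label{prop:id}
Let $s_i=(s_{i1},\dots,s_{im})$. Suppose that $v_i(\{\ell\};\s)$ depends only on $\s_\ell=(s_{1\ell},\dots,s_{n\ell})$, is nondecreasing, and is strictly increasing in $s_{i\ell}$. Let $\T$ consist of the $m$ singletons. Then signals are identifiable in each of the following cases:
\begin{enumerate}
\item[(a)] the bidders' signals are independent;
\item[(b)] values are private, and the prior is arbitrary;
\item[(c)] the vectors $\s_\ell$ are independent across items, and each is affiliated in the sense of~\cite{MW};
\item[(d)] the signal spaces are finite, and $F$ lies outside a Lebesgue-null set of priors.
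\end{enumerate}
\end{proposition}

With private values we may also take a bidder's signal to be her valuation. Every prior is then identifiable if $\T$ contains all bundles, and singletons suffice for unit-demand bidders.

\subsection{Mechanisms and Price of Anarchy}

A mechanism may be randomized and may have several rounds. It outputs disjoint bundles and payments, and a bidder's utility is her value minus her payment. A strategy specifies a bidder's (possibly random) action as a function of her signal and of what she has observed. A \emph{Bayes--Nash equilibrium} (BNE) is a strategy profile $\sigma$ in which no bidder can raise her expected utility by changing her strategy. We impose no refinement, so our upper bounds also cover perfect Bayesian equilibria. The expected welfare of $\sigma$ is $\eq(\sigma)$, and the B-PoA is the supremum of $\opt/\eq(\sigma)$ over all BNE.

A mechanism that asks for signals is \emph{Bayesian incentive compatible} (BIC) if truthful reporting is a BNE. It is \emph{interim individually rational} (IR) if, under truthful reporting, every bidder has nonnegative expected utility given her signal.

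\section{Simple Auctions: A Positive Result}\label{sec:simple}

This section analyzes the auction in Figure~\ref{fig:auction}. Its rules refer to neither the prior nor the valuation functions. When the test bundles are the singletons, every bidder sends $m$ numbers.

\begin{figure}[h]
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Parameters:} test bundles $\T$, and probabilities $\rho,\varepsilon\in(0,1)$.
\begin{enumerate}
\item Each bidder independently becomes an \emph{informant} with probability $\rho$. The set $A$ of informants is announced. The bidders in $B=N\setminus A$ are \emph{buyers}.
\item Each informant $i$ submits a number $r_{iT}\ge0$ for every $T\in\T$. These are announced.
\item Each buyer $i$ submits a sealed bid $b_{i\ell}\ge0$ for every item $\ell$.
\item With probability $1-\varepsilon$, each item is sold to its highest bidder at her bid, with ties broken arbitrarily.

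Otherwise the seller runs an \emph{audit}. She draws $i\in N$ and $T\in\T$ uniformly, and a price $z$ with density $e^{-z}$ on $\R_{\ge0}$. If $i\in A$ and $r_{iT}\ge z$, then $i$ buys $T$ at price $z$. Nothing else is sold.
\end{enumerate}
\end{minipage}}
\caption{The disclosure auction.}\label{fig:auction}
\end{figure}

\paragraph{Intuition.}
In every equilibrium the buyers learn the informants' signals. For the analysis we split the informants into two groups. The signals of the first group give every other bidder a lower bound on her valuation. This bound holds at the true signal profile, so a buyer who bids against it cannot suffer a winner's curse.

The second group is a random sample of the market with these lower valuations. A buyer asks which bundle she would have taken had she been in the sample, and bids on it. Many buyers may choose the same item, and their choices may be correlated with its price. This does no harm, because every deviating bid earns a nonnegative amount on every item. We may therefore count only the best deviation for each item, and pay for that item only once.

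\paragraph{Theorem Statement.}
In both theorems, valuations are subadditive over signals and signals are identifiable.

\begin{theorem}[Main result]\label{thm:main}
For XOS bidders and correlated signals, the disclosure auction with $\rho=1/\sqrt2$ has B-PoA at most
\[
\frac{4(3+2\sqrt2)}{1-\varepsilon}\cdot\frac{e}{e-1},
\]
which is less than $37$ for $\varepsilon\le1/400$.
\end{theorem}

\begin{theorem}\label{thm:indep}
For subadditive bidders and independent signals, the disclosure auction with $\rho=1/2$ has B-PoA at most $8/(1-\varepsilon)$.
\end{theorem}

First-price auctions with continuous bids can lack equilibria because of ties. Appendix~\ref{app:simple} shows that with finite signal spaces and a bid increment $\delta$, equilibria always exist and both welfare guarantees hold up to an additive $nm\delta$.

Theorem~\ref{thm:main} follows from three lemmas. The first shows that information is disclosed.

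\begin{lemma}\label{lem:truth}
In every BNE of the disclosure auction, almost surely every informant reports her true appraisal. Hence, if signals are identifiable, any bid that is a function of $(A,\s_A,s_i)$ is available to buyer $i$ as a deviation.
\end{lemma}

The second lemma turns any coordinated choice of items into a welfare bound. It makes no assumption about independence.

\begin{lemma}\label{lem:dev}
Consider simultaneous first-price auctions among a possibly random set $B$ of buyers, none of whom can gain by changing her bids. Suppose that each $i\in B$ can compute from her information a vector $a_i\in\R^m_{\ge0}$ such that, almost surely, $a_i(T)\le v_i(T;\s)$ for all $T$. Then the expected welfare is at least
$(1-1/e)\,\E\big[\sum_\ell\max_{i\in B}a_{i\ell}\big]$.
\end{lemma}

The third lemma shows that a sample is enough to coordinate.

\begin{lemma}\label{lem:coord}
Let $(f_i)_{i\in X}$ be XOS functions, and let $C$ contain each $i\in X$ independently with probability $q$. There is a fixed rule that computes a vector $a_i\in\R^m_{\ge0}$ for each $i\in X$ from $f_i$, $C$ and $(f_k)_{k\in C}$ alone, such that $a_i(T)\le f_i(T)$ for all $T$, and
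\begin{align}
\E\Big[\sum_\ell\max_{i\in C}a_{i\ell}\Big]&\ge\frac{q}{1+q}\,\opt(X,f),\label{eq:in}\\
\E\Big[\sum_\ell\max_{i\in X\setminus C}a_{i\ell}\Big]&\ge\frac{q(1-q)}{1+q}\,\opt(X,f).\label{eq:out}
\end{align}
\end{lemma}

Fix a BNE $\sigma$, and let $\eq_1$ be its expected welfare given that there is no audit. Then $\eq(\sigma)\ge(1-\varepsilon)\eq_1$. A buyer's bids affect only the outcome without an audit, so no buyer can gain in the first-price auctions by changing her bids.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw bits $\omega_1,\dots,\omega_n$, independently of each other and of the game, with $\Pr[\omega_i=1]=1/(2\rho)$. Let $R=\{i\in A:\omega_i=1\}$ and $C=A\setminus R$. Then $R$ is a uniformly random subset of $N$, independent of $\s$. Given $\s$ and $R$, each bidder outside $R$ belongs to $C$ independently with probability $q=2\rho-1=\sqrt2-1$, and otherwise belongs to $B$.

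For $i\notin R$ let $\hat v_i(T)=v_i(T;\s^{R\cup\{i\}})$. These functions are XOS and are determined by $\s$ and $R$. Let $a_i$ be the vectors that Lemma~\ref{lem:coord} gives for $X=N\setminus R$, $f=\hat v$ and the sample $C$. By Definition~\ref{def:sub}, $a_i(T)\le\hat v_i(T)\le v_i(T;\s)$.

For each fixed $\omega$, the vector $a_i$ of a buyer $i$ is a function of $(A,\s_A,s_i)$. By Lemma~\ref{lem:truth} she can compute it. Apply Lemma~\ref{lem:dev} for each fixed $\omega$, and average over $\omega$. This gives
\begin{align*}
\eq_1&\ge\Big(1-\frac1e\Big)\E\Big[\sum_\ell\max_{i\in B}a_{i\ell}\Big]\\
&\ge\Big(1-\frac1e\Big)\frac{q(1-q)}{1+q}\,\E[\opt(N\setminus R,\hat v)]
\ \ge\ \Big(1-\frac1e\Big)\frac{q(1-q)}{1+q}\cdot\frac{\opt}{4}.
\end{align*}
The second inequality is \eqref{eq:out} conditional on $(\s,R)$, and the third is Lemma~\ref{lem:half} conditional on $\s$. Finally, $q(1-q)/(1+q)=3-2\sqrt2=1/(3+2\sqrt2)$.
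\end{proof}

\subsection{Eliciting the Signals}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
An informant receives items or makes a payment only when she is audited. The set $A$ and the draws of the audit are independent of $\s$. Given $A$ and $s_i$, her expected utility from reporting $r_i$ is therefore
\[
\frac{\varepsilon}{n|\T|}\sum_{T\in\T}\int_0^{r_{iT}}\big(\alpha_{iT}(s_i)-z\big)e^{-z}\,dz,
\]
whatever the other bidders do. The unique maximizer is $r_i=\alpha_i(s_i)$. If she reported anything else with positive probability, she would gain by switching to $\alpha_i(s_i)$. Under identifiability, a buyer recovers $\s_A$ almost surely by inverting the maps $\alpha_i$.
\end{proof}

\subsection{A Deviation for Correlated Signals}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Let $p_\ell$ be the highest equilibrium bid on item $\ell$, so the revenue is $p(M)$. Consider the following deviation of buyer $i$, taken from~\cite{ST}. She draws $Y$ with density $1/(1-y)$ on $[0,1-1/e]$, and bids $Ya_{i\ell}$ on every item $\ell$. The set $W$ that she wins includes every item with $Ya_{i\ell}>p_\ell$. Her utility is
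\[
v_i(W;\s)-Ya_i(W)\ \ge\ (1-Y)\,a_i(W)\ \ge\ \sum_\ell(1-Y)\,a_{i\ell}\,\I[Ya_{i\ell}>p_\ell].
\]
Fix everything except $Y$. The expectation of the $\ell$th term is $\big((1-1/e)a_{i\ell}-p_\ell\big)^+$. Since the deviation is not profitable, the buyers' total expected utility in equilibrium is at least
\[
\E\Big[\sum_\ell\sum_{i\in B}\big((1-1/e)a_{i\ell}-p_\ell\big)^+\Big]\ \ge\ \E\Big[\sum_\ell\Big((1-1/e)\max_{i\in B}a_{i\ell}-p_\ell\Big)\Big].
\]
Welfare is total utility plus revenue, and adding $\E[p(M)]$ proves the lemma.
\end{proof}

\subsection{Coordinating Through a Sample}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Process the bidders of $X$ in increasing order of index. Bidder $i$ faces the prices
\[
\pi^i_\ell=\max\{a_{k\ell}:k\in C,\ k<i\}.
\]
Let $D_i$ be a bundle maximizing $f_i(T)-\pi^i(T)$, let $g_i$ be the maximum, and let $a_i$ be a supporting vector of $f_i$ for $D_i$. Thus $a_i$ depends only on $f_i$ and on the earlier members of $C$. In particular, $\pi^i$, $g_i$ and $a_i$ are independent of the event $i\in C$. Let $\pi_\ell=\max_{k\in C}a_{k\ell}$ be the final prices, and note that $\pi^i\le\pi$.

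We first prove \eqref{eq:in}. For $\ell\in D_i$, the optimality of $D_i$ gives
\[
\pi^i_\ell\ \le\ f_i(D_i)-f_i(D_i\setminus\{\ell\})\ \le\ a_i(D_i)-a_i(D_i\setminus\{\ell\})\ =\ a_{i\ell}.
\]
So if $i\in C$, processing $i$ raises the total price by exactly $a_i(D_i)-\pi^i(D_i)=g_i$. Hence $\pi(M)=\sum_{i\in C}g_i$, and by independence $\E[\pi(M)]=q\sum_{i\in X}\E[g_i]$. Let $(O_i)$ attain $\opt(X,f)$. Since $g_i\ge f_i(O_i)-\pi(O_i)$ and the bundles $O_i$ are disjoint,
\[
\E[\pi(M)]\ \ge\ q\big(\opt(X,f)-\E[\pi(M)]\big).
\]
This rearranges to \eqref{eq:in}.

For \eqref{eq:out}, fix an item $\ell$ and a threshold $\theta\ge0$. Let $E_i$ be the event that $i$ is the first bidder of $X$ with $a_{i\ell}>\theta$. This event is determined by the membership in $C$ of the bidders before $i$. The events $E_i$ are disjoint, and one of them occurs whenever $\pi_\ell>\theta$. Therefore
\[
\Pr\Big[\max_{i\in X\setminus C}a_{i\ell}>\theta\Big]\ \ge\ \sum_{i\in X}\Pr[E_i\text{ and }i\notin C]\ =\ (1-q)\sum_{i\in X}\Pr[E_i]\ \ge\ (1-q)\Pr[\pi_\ell>\theta].
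\]
Integrate over $\theta$, sum over $\ell$, and apply \eqref{eq:in}.
\end{proof}

These lemmas have two further consequences. The first involves no change to the auction.

\begin{corollary}\label{cor:leak}
Consider ordinary simultaneous first-price auctions with XOS private values drawn from an arbitrary joint distribution. Suppose that each bidder's valuation becomes public before the bidding with probability $q>0$, independently of everything else, and that all bidders then bid. The B-PoA is at most $(1+1/q)\,e/(e-1)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:coord} to the realized valuations, with $C$ the set of bidders whose valuations are public. Every bidder can compute her vector $a_i$. Now combine Lemma~\ref{lem:dev} for $B=N$ with \eqref{eq:in}.
\end{proof}

\begin{corollary}\label{cor:log}
If the bidders in Theorem~\ref{thm:main} are only subadditive, the B-PoA is $O(\log m)/(1-\varepsilon)$ for $m\ge2$.
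\end{corollary}

\begin{proof}
For a monotone subadditive $f$, let $f'(T)$ be the maximum of $a(T)$ over $a\in\R^m_{\ge0}$ with $a(T')\le f(T')$ for all $T'$. Then $f'$ is XOS, and $f/O(\log m)\le f'\le f$~\cite{BR}. Repeat the proof of Theorem~\ref{thm:main} with $\hat v_i'$ in place of $\hat v_i$.
\end{proof}

\subsection{Subadditive Bidders with Independent Signals}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Condition on $A$ and $\s_A$. By Lemma~\ref{lem:truth} the buyers know both, and the announced appraisals are fixed. The pairs $(s_i,b_i)$ for $i\in B$ are then independent. Let $\hat v_i(T)=v_i(T;\s^{A\cup\{i\}})$, which now depends only on $s_i$. Let $O(\s_B)$ be an allocation attaining $\opt(B,\hat v)$. Let $p$ be the vector of highest bids, and let $p^{-i}\le p$ be the vector of highest bids of the buyers other than $i$.

Fix $\eta>0$. Following~\cite{FFGL}, buyer $i$ deviates as follows. She draws fresh signals $\mathbf t$ for the other buyers and sets $D=O_i(s_i,\mathbf t)$. She draws an independent vector $p'$ distributed as $p^{-i}$. She bids $p'_\ell+\eta$ on each $\ell\in D$, and $0$ elsewhere.

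She wins at least $W=\{\ell\in D:p'_\ell\ge p^{-i}_\ell\}$, so her true value is at least $\hat v_i(W)$. Let $W'=\{\ell\in D:p^{-i}_\ell\ge p'_\ell\}$. The vectors $p'$ and $p^{-i}$ are i.i.d.\ and independent of $(s_i,D)$, so $\E[\hat v_i(W)]=\E[\hat v_i(W')]$. Since $W\cup W'=D$, subadditivity gives $\E[\hat v_i(W)]\ge\E[\hat v_i(D)]/2$. She pays at most $p'(D)+m\eta$. As $(s_i,D)$ is distributed as $(s_i,O_i(\s_B))$, her expected utility is at least
\[
\tfrac12\,\E\big[\hat v_i(O_i(\s_B))\big]-\sum_\ell\Pr[\ell\in O_i(\s_B)]\,\E[p_\ell]-m\eta.
\]
Summed over $i\in B$, this is at least $\frac12\E[\opt(B,\hat v)]-\E[p(M)]-nm\eta$.

Now average over $(A,\s_A)$, use the equilibrium condition, add the revenue, and let $\eta\to0$. We obtain $\eq_1\ge\frac12\E[\opt(B,\hat v)]$. This is at least $\opt/8$ by Lemma~\ref{lem:half} with $R=A$.
\end{proof}

\section{General Valuations: A Positive Result}\label{sec:general}

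We now allow arbitrary valuations over bundles. In this section the signal spaces are finite, every $s_i\in S_i$ has positive probability, and the mechanism may depend on the prior and on the valuation functions. We make no claim about running time.

\begin{theorem}\label{thm:four}
Suppose that signals are independent and valuations are subadditive over signals.
\begin{enumerate}
\item[(a)] There is a BIC and interim IR mechanism with nonnegative payments whose expected welfare is at least $\opt/4$.
\item[(b)] If signals are also identifiable, then for every $\varepsilon\in(0,1)$ there is a mechanism with nonnegative payments and a unique BNE. This BNE is interim IR and has welfare at least $(1-\varepsilon)\opt/4$.
\end{enumerate}
Both parts hold for correlated signals if payments may be negative.
\end{theorem}

\paragraph{Intuition.}
After the informants are removed, each buyer has a private lower bound on her valuation. Maximizing the sum of these bounds need not be incentive compatible, because her true value also depends on the other buyers' signals. We therefore replace each signal by a surrogate with the same distribution, using a maximum-weight matching as in~\cite{HKM,BH}. Under IDV, the weights in one buyer's matching depend on the other buyers' matchings. We resolve this circularity with a fixed point.

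\begin{lemma}\label{lem:match}
Consider a set $B$ of bidders with independent signals. Suppose that $v_i(T;\s)\ge f_i(T;s_i)\ge0$ for all $i$, $T$ and $\s$. Then there is a BIC and interim IR mechanism with nonnegative payments whose expected welfare is at least $\E[\opt(B,f)]$.
\end{lemma}

\begin{lemma}\label{lem:unique}
Suppose that signals are identifiable, and possibly correlated. Let $\mathcal M$ be BIC and interim IR. For every $\varepsilon\in(0,1)$ there is a mechanism with a unique BNE, which is interim IR and has at least $1-\varepsilon$ times the welfare of $\mathcal M$. Its payments are nonnegative if those of $\mathcal M$ are.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Collect the reports, and draw a uniformly random set $A\subseteq N$. Bidders in $A$ receive nothing and pay nothing. Fix their reports $\s_A$, and run the mechanism of Lemma~\ref{lem:match} on $B=N\setminus A$ with $f_i(T;s_i)=v_i(T;\s^{A\cup\{i\}})$. Given $(A,\s_A)$, the signals in $B$ remain independent. So truthful reporting is optimal and interim IR for the bidders in $B$, and the bidders in $A$ are indifferent. The welfare bound in (a) follows from Lemma~\ref{lem:half}. Part (b) follows from (a) and Lemma~\ref{lem:unique}. Appendix~\ref{app:general} extends (a), and hence (b), to correlated signals.
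\end{proof}

\subsection{Matching Signals to Surrogates}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
For each signal profile $\br$, fix an allocation $O(\br)$ maximizing $\sum_if_i(O_i;r_i)$. Let $\Gamma_i$ be the polytope of distributions on $S_i\times S_i$ whose two marginals both equal $F_i$. Given $\mu_j\in\Gamma_j$ for all $j\ne i$, define
\[
h_i(s_i,r_i)=\E\big[v_i\big(O_i(r_i,\br_{-i});\,s_i,\s_{-i}\big)\big],
\]
where the pairs $(s_j,r_j)\sim\mu_j$ are independent.

Consider the auxiliary game in which player $i$ chooses $\mu_i\in\Gamma_i$ and receives $\sum_{s_i,r_i}\mu_i(s_i,r_i)h_i(s_i,r_i)$. Payoffs are multilinear. So Nash's theorem, applied with the vertices of $\Gamma_i$ as pure strategies, gives an equilibrium $(\mu_i)_{i\in B}$. Fix it, together with the resulting functions $h_i$.

Each $\mu_i$ solves a transportation linear program with weights $h_i$. By duality, there are functions $U_i$ and $P_i$ on $S_i$ with
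\begin{equation}\label{eq:dual}
U_i(s_i)\ \ge\ h_i(s_i,r_i)-P_i(r_i)\quad\text{for all }s_i,r_i,\qquad\text{with equality if }\mu_i(s_i,r_i)>0.
\end{equation}
Shifting $U_i$ and $P_i$ by opposite constants, we may assume that $\min P_i=0$. Then $U_i\ge0$, because $h_i\ge0$.

The mechanism is as follows. On report $s_i$ it draws a surrogate $r_i$ from $\mu_i(\cdot\mid s_i)$, independently for each bidder. It allocates $O(\br)$ and charges $P_i(r_i)$.

Suppose that the others report truthfully. A bidder with signal $s_i$ and surrogate $r_i$ has expected utility $h_i(s_i,r_i)-P_i(r_i)$. By \eqref{eq:dual}, a truthful report gives her $U_i(s_i)\ge0$, and no report gives her more. So the mechanism is BIC and interim IR.

The expected value of bidder $i$ equals the payoff of player $i$ in the auxiliary game. That player could have chosen the distribution with $r_i=s_i$. Hence her payoff is at least
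\[
\sum_{r_i}F_i(r_i)\,h_i(r_i,r_i)\ \ge\ \E_{\br\sim F}\big[f_i(O_i(\br);r_i)\big],
\]
where we used $v_i\ge f_i$ and the fact that $\br_{-i}$ has distribution $\prod_{j\ne i}F_j$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{From One Equilibrium to All}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
We adapt the construction of~\cite{AM}. Let $\mathcal D$ be the mechanism that asks for signals and runs the audit of Figure~\ref{fig:auction} with $A=N$, using the true appraisals of the reported signals. By the proof of Lemma~\ref{lem:truth}, identifiability and finiteness, there is $g>0$ such that any false report in $\mathcal D$ costs a bidder at least $g$ in expectation given her signal, whatever the others report. Let $V>0$ bound the absolute value of a bidder's expected utility in $\mathcal M$, over all report profiles and signal profiles. Set $\phi=\varepsilon g/4$, and fix an integer $K\ge4V/\phi$.

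Each bidder submits $K+1$ signals $r_i^0,\dots,r_i^K$. The new mechanism draws $k\in[K]$ uniformly. It runs $\mathcal D$ on $\br^0$ with probability $\varepsilon/2$, runs $\mathcal D$ on $\br^k$ with probability $\varepsilon/2$, and otherwise runs $\mathcal M$ on $\br^k$. In addition, let $k^*$ be the least index with $\br^{k^*}\ne\br^0$, if there is one. Every bidder with $r_i^{k^*}\ne r_i^0$ pays a fine of $\phi$.

The game is finite, so it has a BNE. We show by induction on $k$ that in every BNE, $\br^k=\s$ almost surely. Correcting a false $r_i^0$ gains at least $\varepsilon g/2$ and increases the fine by at most $\phi<\varepsilon g/2$. This proves the case $k=0$.

Suppose that the claim holds for all indices below $k$, and that bidder $i$ with signal $s_i$ sends with positive probability a message in which $r_i^k\ne s_i$. Let $\lambda=\Pr[\br^k_{-i}\ne\s_{-i}\mid s_i]$. Replacing $r_i^k$ by $s_i$ has three effects.
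\begin{itemize}
\item She was fined with certainty. Now she is not fined when $\br^k_{-i}\ne\s_{-i}$. This saves at least $\lambda\phi$.
\item Her utility in $\mathcal M$ changes by at most $2V$ at any profile. If the others' $k$th reports were always truthful, the expected change would be nonnegative, since $\mathcal M$ is BIC. So the expected change is at least $-4V\lambda$. It enters with probability at most $1/K$, and so costs at most $\lambda\phi$.
\item She gains at least $\varepsilon g/(2K)$ from $\mathcal D$.
\end{itemize}
The total is positive, which is a contradiction. So in the only BNE all reports are truthful and no fines are paid. The remaining claims follow because $\mathcal D$ is interim IR and has nonnegative payments.
\end{proof}

\section{General Valuations: A Negative Result}\label{sec:negative}

We show that the factor $4$ in Theorem~\ref{thm:four} is optimal. The bound holds for the best equilibrium of any mechanism, including mechanisms that know the prior, use many rounds, or pay the bidders. We first describe the idea.
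\begin{itemize}
\item All bidders who are served must share one \emph{plan}, which has a coordinate for each bidder. This is an excludable public project (see~\cite{CFMT}), encoded with items.
\item A served bidder's value is roughly the fraction of coordinates that match their owners' signals. The optimum matches all coordinates and serves everyone.
\item Each bidder slightly prefers that her own coordinate not match. In equilibrium she is therefore rarely both matched and served. If a fraction $x$ is matched, the welfare is about $x(1-x)n\le n/4$.
\end{itemize}

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there is a setting with independent, identifiable signals from finite spaces, in which each $v_i(T;\cdot)$ is linear with nonnegative coefficients, such that $\opt\ge n-1$ and every BNE $\sigma$ of every mechanism has $\eq(\sigma)\le n/4+2$.
\end{theorem}

\begin{proof}
Let $c_1,\dots,c_n$ be independent and uniform in $[n]$. The signal $s_i\in\{0,1\}^n$ is the unit vector with a $1$ in position $c_i$. A plan is a vector $w\in[n]^n$. Create one item for each unordered pair $\{(i,w),(j,w')\}$ with $i\ne j$ and $w\ne w'$. Let $T_{i,w}$ be the set of items whose pair includes $(i,w)$. For $i\ne j$, the bundles $T_{i,w}$ and $T_{j,w'}$ intersect if and only if $w\ne w'$.

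Say that a bundle $T$ \emph{gives plan $w$ to $i$} if $T_{i,w}\subseteq T$. Define
\[
v_i(T;\s)=\begin{cases}
0&\text{if $T$ gives no plan to $i$,}\\[2pt]
\frac1n\big(\sum_{j\ne i}s_{j,w_j}+\sum_{c\ne w_i}s_{i,c}\big)&\text{if $T$ gives exactly one plan $w$ to $i$,}\\[2pt]
\frac1n\sum_j\sum_cs_{j,c}&\text{if $T$ gives at least two plans to $i$.}
\end{cases}
\]
This is monotone in $T$ and linear in $\s$, so it is subadditive over signals. On the support of the prior, the third case equals $1$, and the second equals
\begin{equation}\label{eq:val}
\tfrac1n\big(|\{j\ne i:c_j=w_j\}|+\I[c_i\ne w_i]\big)\ \le\ 1.
\end{equation}
Bidder $i$'s expected values for the bundles $T_{i,w}$ determine $c_i$, so signals are identifiable with these test bundles. Giving $T_{i,w}$ to every $i$, for $w=(c_1,\dots,c_n)$, shows that $\opt\ge n-1$.

Fix a mechanism and a BNE. Let $G_i$ be the event that $i$ receives exactly one plan, and denote that plan by $w$. Suppose that $i$ ignores her signal, and plays the equilibrium strategy of an independent uniformly random signal. The joint distribution of the outcome and the other bidders' signals is unchanged, and $c_i$ is now independent of both. Her expected payment is the same, and so is every term of her expected value except the indicator in \eqref{eq:val}. Since the deviation is not profitable, in equilibrium
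\[
\Pr[G_i\text{ and }c_i\ne w_i]\ \ge\ (1-1/n)\Pr[G_i],\qquad\text{and so}\qquad\Pr[G_i\text{ and }c_i=w_i]\ \le\ 1/n.
\]
Let $H$ be the number of bidders $i$ for whom $G_i$ occurs and $c_i=w_i$. Then $\E[H]\le1$.

It remains to bound the welfare of each outcome. If some bidder receives two plans, no other bidder receives any, and the welfare is $1$. Otherwise all bidders who receive a plan receive the same plan $w$. Let $z=|\{j:c_j=w_j\}|$. At most $n-z$ served bidders have $c_i\ne w_i$, and each of them has value $(z+1)/n$. The other $H$ served bidders have value at most $1$ each. The welfare is thus at most
\[
(n-z)(z+1)/n+H\ \le\ n/4+1+H.
\]
Taking expectations completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica}, 1992. See also their companion manuscript on incomplete information.
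\bibitem{BDM} G. Becker, M. DeGroot and J. Marschak. Measuring utility by a single-response sequential method. \emph{Behavioral Science}, 1964.
\bibitem{BH} X. Bei and Z. Huang. Bayesian incentive compatibility via fractional assignments. \emph{SODA}, 2011.
\bibitem{BR} K. Bhawalkar and T. Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. \emph{SODA}, 2011.
\bibitem{CD} S. Chawla and T. Dang. Single-sample prophet inequalities: A combinatorial to single-item reduction. arXiv:2610.03660, 2026.
\bibitem{CKS} G. Christodoulou, A. Kov\'acs and M. Schapira. Bayesian combinatorial auctions. \emph{Journal of the ACM}, 2016.
\bibitem{CFMT} A. Cohen, M. Feldman, D. Mohan and I. Talgam-Cohen. Interdependent public projects. \emph{SODA}, 2023.
\bibitem{CM} J. Cr\'emer and R. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 1988.
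\bibitem{DNS} S. Dobzinski, N. Nisan and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. \emph{Mathematics of Operations Research}, 2010.
\bibitem{DR} N. Durvasula and T. Roughgarden. The price of anarchy in markets for lemons. arXiv:2611.14858, 2026.
\bibitem{DKLRS} P. D\"utting, T. Kesselheim, B. Lucier, R. Reiffenh\"auser and S. Singla. Online combinatorial allocations and auctions with few samples. arXiv:2409.11091, 2024.
\bibitem{EFFG} A. Eden, M. Feldman, A. Fiat and K. Goldner. Interdependent values without single-crossing. arXiv:1806.03865, 2018.
\bibitem{EFFGK} A. Eden, M. Feldman, A. Fiat, K. Goldner and A. Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. arXiv:1903.08384, 2019.
\bibitem{EFTZ} A. Eden, M. Feldman, I. Talgam-Cohen and O. Zviran. Price of anarchy of simple auctions with interdependent values. arXiv:2011.00498, 2020.
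\bibitem{F26} M. Feldman. When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633, 2026.
\bibitem{FFGL} M. Feldman, H. Fu, N. Gravin and B. Lucier. Simultaneous auctions are (almost) efficient. \emph{STOC}, 2013.
\bibitem{FMMR} M. Feldman, S. Mauras, D. Mohan and R. Reiffenh\"auser. Online combinatorial allocation with interdependent values. arXiv:2507.23500, 2025.
\bibitem{HKM} J. Hartline, R. Kleinberg and A. Malekian. Bayesian incentive compatibility via matchings. \emph{SODA}, 2011.
\bibitem{JM} P. Jehiel and B. Moldovanu. Efficient design with interdependent valuations. \emph{Econometrica}, 2001.
\bibitem{KNR} H. Kaplan, D. Naori and D. Raz. Online weighted matching with a sample. \emph{SODA}, 2022.
\bibitem{KP} N. Korula and M. P\'al. Algorithms for secretary problems on graphs and hypergraphs. \emph{ICALP}, 2009.
\bibitem{MW} P. Milgrom and R. Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 1982.
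\bibitem{PR} M. Perry and P. Reny. An efficient auction. \emph{Econometrica}, 2002.
\bibitem{RST} T. Roughgarden, V. Syrgkanis and \'E. Tardos. The price of anarchy in auctions. \emph{Journal of Artificial Intelligence Research}, 2017.
\bibitem{ST} V. Syrgkanis and \'E. Tardos. Composable and efficient mechanisms. \emph{STOC}, 2013.
\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:intro}}\label{app:intro}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
We adapt an example of~\cite{EFFG} to Bayesian equilibria. Let the signals be independent bits with $\Pr[s_i=1]=\eta$, and let $v_i(\s)=(1+s_i)\prod_{j\ne i}s_j$. The true appraisal is $(1+s_i)\eta^{n-1}$, so signals are identifiable.

Fix a BNE. Let $y_i(t)$ be the probability that $i$ wins when she plays the strategy of signal $t$ and all other signals are $1$. With signal $s_i$, playing that strategy gives her expected value $(1+s_i)\eta^{n-1}y_i(t)$, at an expected payment that depends only on $t$. Adding the incentive constraints of her two signals gives $y_i(0)\le y_i(1)$. Feasibility at the all-ones profile gives $\sum_iy_i(1)\le1$. The welfare is therefore
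\[
\eta^{n-1}\sum_i\big((1-\eta)y_i(0)+2\eta\,y_i(1)\big)\ \le\ (1+\eta)\eta^{n-1}.
\]
The profiles with exactly one zero show that $\opt\ge n(1-\eta)\eta^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pool}]
Let $n=2k$. Let $(s_1,\dots,s_k)$ be a uniformly random unit vector in $\{0,1\}^k$, and let the other bidders have constant signals. For $j\le k$, set $v_j(\s)=s_1+\dots+s_k$ and $v_{k+j}(\s)=ks_j$. Then $\opt=k$, and every bidder's expected value given her signal is $1$.

Take a Nash equilibrium of the mechanism for the complete-information game in which all values are $1$, and let every bidder play it regardless of her signal. A bidder's outcome is then independent of the others' signals given her own, whatever strategy she uses. She therefore evaluates every strategy as if her value were $1$. So this profile is a BNE, and its welfare is at most $1$.
\end{proof}

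\section{Appendix for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
In cases (a)--(c) we show that $\alpha_{i\{\ell\}}(s_i)$ is a strictly increasing function of $s_{i\ell}$ alone. This is immediate in (a) and (b). In (c), independence across items shows that it depends only on $s_{i\ell}$. For affiliated variables, the conditional expectation of a nondecreasing function given one coordinate is nondecreasing in that coordinate~\cite[Theorem~5]{MW}. Write $v(t)$ for $i$'s value for $\ell$ when her own signal is replaced by $t$. For $t>t'$,
\[
\E[v(t)\mid s_{i\ell}=t]\ \ge\ \E[v(t)\mid s_{i\ell}=t']\ >\ \E[v(t')\mid s_{i\ell}=t'].
\]

For (d), fix two signals $s_i\ne s_i'$ and an item $\ell$ on which they differ. After clearing denominators, $\alpha_{i\{\ell\}}(s_i)=\alpha_{i\{\ell\}}(s_i')$ is a polynomial equation in the entries of $F$. By the argument for (a), it fails at the uniform prior. So it holds only on a null subset of the simplex, and there are finitely many such equations.
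\end{proof}

\section{Appendix for Section~\ref{sec:simple}}\label{app:simple}

Suppose that the signal spaces are finite, signals are identifiable, and buyers' bids must be multiples of $\delta>0$. We first show that a BNE exists. Let $L$ be a multiple of $\delta$ that exceeds all values. Let the informants report truthfully. For every $(A,\s_A)$ of positive probability, let the buyers play a BNE of the finite Bayesian game with prior $F(\cdot\mid\s_A)$ and bids at most $L$. After any other announcement they bid $0$. A bid above $L$ wins its item and yields negative utility, whereas bidding $0$ guarantees nonnegative utility. An informant's utility does not depend on the bids. So this profile is a BNE.

The guarantees also survive. In Lemma~\ref{lem:dev}, round each deviating bid up to a multiple of $\delta$. The buyer still wins every item with $Ya_{i\ell}>p_\ell$, and pays at most $m\delta$ more than $Ya_i(W)$. In the proof of Theorem~\ref{thm:indep}, take $\eta=\delta$. In both cases the welfare bound drops by at most $nm\delta$.

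\section{Appendix for Section~\ref{sec:general}}\label{app:general}

We extend Theorem~\ref{thm:four}(a) to correlated signals, using side bets in the spirit of~\cite{CM}. Let $\kappa_i(s_i)$ be the conditional distribution of $\s_{-i}$ given $s_i$, and let $\kappa=(\kappa_1(s_1),\dots,\kappa_n(s_n))$ be the profile of these beliefs. The probability of $\s$ is $F_i(s_i)$ times the probability that $\kappa_i(s_i)$ assigns to $\s_{-i}$. So, given $\kappa_i(s_i)$ and $\s_{-i}$, the signal $s_i$ is distributed as $F_i$ restricted to the signals with that belief. It follows that, for every $\kappa$ of positive probability, the conditional prior $F^\kappa$ is the product of these restricted marginals.

Given reports $\br$, compute $\kappa$ from them. If $\kappa$ has positive probability, run the mechanism of Theorem~\ref{thm:four}(a) for $F^\kappa$. Otherwise sell nothing. In addition, pay each bidder $i$ the amount
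\[
\Lambda\big(2-\|\kappa_i(r_i)-\mathbf e_{\br_{-i}}\|_2^2\big)\ \ge\ 0,
\]
where $\mathbf e_{\br_{-i}}$ is the point mass at $\br_{-i}$ and $\Lambda>0$ is a constant.

Suppose that the others are truthful. A false report with the same belief changes neither $\kappa$ nor this payment. It is not profitable, because the mechanism for each $F^\kappa$ is BIC. A report $r_i$ with a different belief lowers the expected payment to $i$ by $\Lambda\|\kappa_i(r_i)-\kappa_i(s_i)\|_2^2$. There are finitely many signals, and the rest of her utility is bounded independently of $\Lambda$. So for large $\Lambda$ this report is not profitable either. Interim IR and the welfare bound hold conditionally on each $\kappa$, and hence hold overall.

\end{document}
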